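\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{top}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\title{Almost Neighborly Balanced Spheres and an Asymptotically Sharp Upper Bound Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq 2$ we construct balanced simplicial $(d-1)$-spheres, with color sets of asymptotically equal size, in which almost every set of $\lfloor d/2\rfloor$ vertices of distinct colors is a face. This determines, up to a factor $1+o(1)$, the maximum of each face number over all balanced triangulations with at most $n$ vertices of the sphere, or of any closed triangulable manifold. In particular, the maximum number of facets of a balanced $(2k-1)$-sphere is $(1+o(1))\binom{2k}{k}(n/2k)^k$.
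\end{abstract}

\section{Introduction}

A simplicial complex is $k$-neighborly if any $k$ of its vertices span a face. By the Upper Bound Theorem of McMullen \cite{M} and Stanley \cite{St}, the $\lfloor d/2\rfloor$-neighborly spheres, such as the boundary of the cyclic polytope, have the largest face numbers among all simplicial $(d-1)$-spheres with $n$ vertices. This theorem consists of an inequality and a construction, and for special classes of spheres the construction can be the harder part. For centrally symmetric spheres it was found by Jockusch \cite{J} in dimension three, and twenty-five years later by Novik and Zheng \cite{NZ} in general.

Here we study the same problem for balanced complexes \cite{St2}, that is, $(d-1)$-dimensional complexes whose vertices are properly colored with $d$ colors. Call a set of vertices \emph{colorful} if its colors are distinct. A balanced complex is \emph{balanced $k$-neighborly} if all colorful sets of size at most $k$ are faces. Klee and Novik \cite{KN} pointed out that not even a conjectural upper bound theorem was available for balanced spheres. The difficulty is a shortage of examples. Zheng \cite{Z} showed that there is no balanced $2$-neighborly $3$-sphere with $12$ vertices, found one with $16$ vertices, and asked for larger ones. Her sphere is not polytopal \cite{Pf}, and an algebraic relaxation of her question for $d=4$ was solved by Tam \cite{T}. For $d=2k$, the best general lower bound we know of in the literature comes from the join of $k$ even cycles. With $m$ vertices of each color it has $2^km^k$ facets, whereas a balanced $k$-neighborly sphere would have about $\binom{2k}{k}m^k$. Joins of cycles are optimal among large flag manifolds of odd dimension \cite{AH}, so it is not clear in advance which constant is closer to the truth.

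We prove that the larger constant is the correct one, in every dimension. In all asymptotic statements $d$ is fixed.

\begin{theorem}\label{thm:main}
Let $d\geq 2$ and $k=\lfloor d/2\rfloor$. There are balanced simplicial $(d-1)$-spheres $\Delta_m$, with at most $m$ vertices of each color, such that
\[f_{k-1}(\Delta_m)=(1-o(1))\binom{d}{k}m^k\qquad\text{as } m\to\infty.\]
Moreover, all face links of $\Delta_m$ are spheres.
\end{theorem}

For $k\leq j\leq d$ put $c_{d,j}=\binom{k}{j-k}$ if $d=2k$, and $c_{d,j}=\binom{k+1}{j-k}+\binom{k}{j-k-1}$ if $d=2k+1$.

\begin{theorem}\label{thm:ubt}
Let $M$ be the sphere $\Sp^{d-1}$, or any other closed triangulable manifold of dimension $d-1\geq 1$. As $n\to\infty$, the maximum of $f_{j-1}$ over all balanced triangulations of $M$ with at most $n$ vertices is
\[(1+o(1))\binom{d}{j}\Big(\frac nd\Big)^j\ \text{ for } 1\leq j\leq k,\qquad (1+o(1))\,c_{d,j}\binom{d}{k}\Big(\frac nd\Big)^k\ \text{ for } k\leq j\leq d.\]
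\end{theorem}

These results are asymptotic. We do not construct spheres that are exactly balanced $\lfloor d/2\rfloor$-neighborly.

The idea of the proof is as follows. A join of even cycles arises from a cross-polytope by repeatedly subdividing $k$ disjoint edges. Each new vertex then has a single partner color, and this is why only $2^k$ of the $\binom{2k}{k}$ color types of $k$-sets are abundant. We replace the disjoint edges by disjoint bipartite graphs. We subdivide all edges of such a graph simultaneously, in such a way that edges with a common endpoint share the new copies of that endpoint. The outcome is a sphere provided that certain complexes of possible partners are contractible. Most of the work goes into arranging this without exceeding the dimension or the number of colors.

The paper is organized as follows. Section 2 contains definitions and the upper bound. In Section 3 we extend colored posets to contractible ones. In Section 4 we use these posets to build a complex, called a pattern, that records which edges are joined to which. In Section 5 we embed the pattern in a balanced sphere. In Section 6 we perform the subdivision and prove both theorems.

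\section{Basic properties of balanced complexes}

All complexes and posets are finite. For a simplicial complex $\Delta$, we write $f_{j-1}(\Delta)$ for the number of faces of size $j$, $\lk_\Delta\sigma$ for the link of a face $\sigma$, $\Delta[A]$ for the subcomplex induced on a vertex set $A$, and $\Delta\setminus A$ for the subcomplex induced on the other vertices. The full simplex on $\sigma$ is $\overline\sigma$, and $*$ denotes the join. The complex $\{\emptyset\}$ is the $(-1)$-sphere and is not contractible. The set of colors is $[d]=\{1,\dots,d\}$, and $\kappa(v)$ is the color of $v$.

Topological statements about a poset refer to its order complex. An \emph{ideal} is a subset that is closed downward. We use two standard facts repeatedly; see \cite[Section 10]{Bj}.
\begin{itemize}
\item If a nonempty face has a contractible link, then \emph{discarding} it, that is, removing all faces that contain it, leaves a deformation retract. When we discard a family of faces, we always do so in order of decreasing size.
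\item (Quillen's fiber lemma.) An order-preserving map $\phi:P\to Q$ is a homotopy equivalence if all $\phi^{-1}(Q_{\leq q})$ are contractible, or if all $\phi^{-1}(Q_{\geq q})$ are contractible.
\end{itemize}

\begin{definition}
A $(d-1)$-dimensional complex $\Delta$ is a \emph{hereditary sphere} if $\lk_\Delta\sigma$ is homotopy equivalent to $\Sp^{d-1-|\sigma|}$ for every face $\sigma$, including $\sigma=\emptyset$.
\end{definition}

Such a complex is pure, and its links are again hereditary spheres.

\begin{lemma}\label{lm:hereditary}
A hereditary sphere is homeomorphic to a sphere, and removing one facet from it leaves a ball.
\end{lemma}
\begin{proof}
By induction on the dimension, the vertex links are homeomorphic to spheres. Hence the complex is a closed topological manifold homotopy equivalent to a sphere, and it is a sphere by the topological Poincar\'e conjecture \cite{Fr,MT,Ne}. By the same induction, removing a facet leaves a manifold whose boundary is the boundary of that facet. This boundary is therefore collared on both sides, and the generalized Schoenflies theorem applies \cite{Br}.
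\end{proof}

\begin{lemma}\label{lm:upper}
Let $\Delta$ be a balanced triangulation, with at most $n$ vertices, of a fixed closed $(d-1)$-manifold $M$, and let $k=\lfloor d/2\rfloor$. Then $f_{j-1}(\Delta)\leq\binom dj(n/d)^j$ for all $j$, and
\[f_{j-1}(\Delta)=c_{d,j}f_{k-1}(\Delta)+O(n^{k-1})\qquad\text{for } k\leq j\leq d.\]
\end{lemma}
\begin{proof}
The number of colorful $j$-sets is the $j$th elementary symmetric function of the sizes of the color sets, so the first claim is Maclaurin's inequality. Define the $h$-numbers by $f_{j-1}=\sum_{i\leq j}\binom{d-i}{j-i}h_i$. Then $h_i=O(n^{k-1})$ for $i<k$, and $h_k=f_{k-1}+O(n^{k-1})$. By Klee's Dehn--Sommerville relations \cite{Kl}, $h_{d-i}-h_i$ depends only on $d$, $i$ and the Euler characteristic of $M$. So only $h_k$ and $h_{d-k}$ contribute to the leading term, which gives the second claim.
\end{proof}

\section{Contractible posets with few colors}

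A poset can be made contractible by adding a maximum. In our setting the new element needs a color that is not used below it, and such a color may not exist. In this section we show that two colors per unit of height are enough to get around this.

\begin{definition}
A \emph{palette poset} is a poset $D$ in which each element $x$ has a set of colors $S(x)$ of odd size $2h(x)-1$ and a color $\kappa(x)\in S(x)$, such that
\[y<x\quad\Longrightarrow\quad S(y)\subseteq S(x)\setminus\{\kappa(x)\}.\]
We call $S(x)$ the \emph{palette} and $h(x)$ the \emph{height} of $x$. An \emph{extension} of $D$ is a palette poset that contains $D$ as an ideal.
\end{definition}

Heights strictly increase along chains. Two palette posets can be glued along a common ideal, and this glues their order complexes.

Recall that a pure complex is \emph{shellable} if its facets can be ordered so that each facet after the first meets the union of the earlier ones in a pure complex of codimension one. Skeleta of shellable complexes are shellable \cite[Theorem 2.9]{BW}.

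\begin{lemma}\label{lm:pure}
Let $a\geq0$, and let $\cM$ be a pure shellable complex of sets of colors whose facets have size at least $2a+1$. Every palette poset $D$ with heights at most $a$ and palettes in $\cM$ has a contractible extension with heights at most $a+1$ and palettes in $\cM$.
\end{lemma}
\begin{proof}
We use induction on $a$. If $a=0$, then $D$ is empty and we add one element. Let $a\geq1$. Order the $2a$-element faces of $\cM$ in a shelling $R_1,\dots,R_p$, and let $\cM_q=\overline{R_1}\cup\dots\cup\overline{R_q}$. All palettes of $D$ lie in $\cM_p$. We prove by induction on $q$ that the required extension exists whenever all palettes of $D$ lie in $\cM_q$.

Choose a color $c\notin R_q$ with $R_q\cup\{c\}\in\cM$. To any palette poset whose palettes are contained in $R_q$ we can add a maximum with palette $R_q\cup\{c\}$ and color $c$. This settles the case $q=1$.

For $q>1$, let $B\subseteq D$ be the ideal of elements with palette in $\cM_{q-1}$, and let $A$ be the ideal generated by $D\setminus B$. The palettes of $A$ are contained in $R_q$. Every element of $A\cap B$ is strictly below another element, so its height is at most $a-1$, and its palette lies in $\cM'=\overline{R_q}\cap\cM_{q-1}$. The complex $\cM'$ is generated by some $(2a-1)$-subsets of $R_q$, so it is pure and shellable. By induction on $a$, the poset $A\cap B$ has a contractible extension $E$ with heights at most $a$ and palettes in $\cM'$.

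Glue $E$ to $A$ and to $B$ along $A\cap B$. Extend $A\cup E$ by a maximum as above, and extend $B\cup E$ to a contractible poset by induction on $q$. Gluing these two contractible posets along the contractible ideal $E$ gives a contractible extension of $D$.
\end{proof}

We need a version of this lemma for families.

\begin{definition}
A \emph{base} is a poset $\Theta$ with a minimum $\hat0$ in which each element $i$ has a palette $S(i)$ of even size $2h(i)$, such that $S(\hat0)=\emptyset$ and $S(i')\subsetneq S(i)$ whenever $i'<i$. Again $h(i)$ is called the height. A \emph{lift} of an ideal $I\subseteq\Theta$ is a palette poset $D$ with an order-preserving map $f:D\to I$ such that, for every $x\in D$,
\begin{enumerate}
\item[(L1)] $S(f(x))\subseteq S(x)\setminus\{\kappa(x)\}$;
\item[(L2)] for every $i<f(x)$, the poset $\{y<x: f(y)\geq i\}$ is contractible.
\end{enumerate}
It is a \emph{complete} lift of $I$ if $f^{-1}(I_{\geq i})$ is contractible for every $i\in I$.
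\end{definition}

Conditions (L1) and (L2) depend only on the ideal generated by $x$. Hence ideals of lifts are lifts, and lifts can be glued along common ideals. In any lift,
\begin{equation}\label{eq:fiber}
f^{-1}(I_{\geq i})\simeq f^{-1}(i).
\end{equation}
Indeed, the elements with $f(x)>i$ can be discarded from the top down, because at its turn each of them has the poset in (L2) as its link.

\begin{lemma}\label{lm:lift}
Let $j\geq 1$ and let $C$ be a set of at least $2j-1$ colors. Let $D$ be a lift of $I$, and suppose that in both $D$ and $I$ all heights are at most $j-1$ and all palettes are contained in $C$. Then $D$ extends to a complete lift of $I$ with heights at most $j$ and palettes contained in $C$.
\end{lemma}
\begin{proof}
We use induction on $j$. By (\ref{eq:fiber}) it suffices to make each fiber $f^{-1}(i)$ contractible. We treat the elements $i\in I$ in order of decreasing height. While treating $i$ we add only elements over $i$, and elements of height at most $j-1$ over $I_{<i}$. Thus finished fibers never change, and unfinished fibers have heights at most $j-1$.

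Remove $S(i)$ from all palettes in $f^{-1}(i)$. This gives a palette poset with heights at most $a=j-1-h(i)$ and colors in $C\setminus S(i)$, a set of size at least $2a+1$. Apply Lemma \ref{lm:pure} with $\cM$ the full simplex on this set, and then put $S(i)$ back into all palettes. We obtain a contractible extension of the fiber with heights at most $j$. We insert its new elements $x$ into $D$ in order of increasing height, with $f(x)=i$.

Let $J$ be the ideal of the current lift generated by the elements that are to lie below $x$ in the fiber. If $i=\hat0$, we place $x$ above $J$. Otherwise consider $J_0=J\setminus f^{-1}(i)$, which is a lift of $I_{<i}$. In both $J_0$ and $I_{<i}$ the heights are at most $h(x)-2$, and the palettes are contained in $C'=S(x)\setminus\{\kappa(x)\}$, a set of size $2h(x)-2$. Since $1\leq h(x)-1<j$, the induction hypothesis extends $J_0$ to a complete lift $J_1$ of $I_{<i}$ with heights at most $h(x)-1$ and palettes contained in $C'$. Glue $J_1$ to the current lift along $J_0$, and place $x$ above $J\cup J_1$.

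The conditions on palettes hold by construction. For $i'<i$, applying (\ref{eq:fiber}) to $J\cup J_1$ shows that $\{y<x:f(y)\geq i'\}$ is homotopy equivalent to the fiber of $J_1$ over $i'$, which is contractible. So $x$ satisfies (L2).
\end{proof}

\section{Neighborly patterns}

In this section and the next, $d=2k$. Let $G=G_1\sqcup\dots\sqcup G_N$ be a simple graph, properly colored by $[d]$, in which each $G_r$ is bipartite with sides $U_r,W_r$ and has no $4$-cycle.

A \emph{transversal} is a colorful set with at most one vertex in each $G_r$. A \emph{star} is a set consisting of a vertex and at least one of its neighbors. A \emph{cell} is a colorful set that meets each $G_r$ either in a star or not at all. The \emph{rank} $\rk\rho$ of a cell $\rho$ is the number of edges of $G$ that it spans. Thus $|\rho|\leq 2\rk\rho$, and the rank strictly increases under proper inclusion of cells.

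\begin{definition}
A \emph{pattern} is a simplicial complex $K$ whose facets are cells and which has the following property. If a face $\sigma$ has exactly one vertex in $G_r$, then the subcomplex of $\lk_K\sigma$ induced on the opposite side of $G_r$ is contractible.
\end{definition}

The same conclusion then holds whenever $\sigma$ meets exactly one side of $G_r$. Indeed, if $\sigma$ has two or more vertices on that side, the subcomplex consists of their unique common neighbor.

\begin{lemma}\label{lm:loci}
If $\sigma$ is a face of a pattern $K$, then the poset $Z_\sigma$ of cells of $K$ that contain $\sigma$ is contractible.
\end{lemma}
\begin{proof}
We use induction on the number of graphs $G_r$ of which $\sigma$ meets exactly one side. If there are none, then $\sigma$ is a cell and is the minimum of $Z_\sigma$. Otherwise, say $\sigma$ meets $U_r$ but not $W_r$. Map $Z_\sigma$ to the poset of nonempty faces of the contractible complex $(\lk_K\sigma)[W_r]$ by $\rho\mapsto\rho\cap W_r$. The preimage of the set of faces containing $\tau$ is $Z_{\sigma\cup\tau}$, which is contractible by induction. Now apply the fiber lemma.
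\end{proof}

The rest of this section is devoted to the following result.

\begin{proposition}\label{prop:pattern}
For all $k,N\geq1$ there exist a graph $G$ as above, in which each $G_r$ has the same positive number of vertices of every color, and a pattern on $G$ whose cells have rank at most $k$ and which contains every transversal of size at most $k$.
\end{proposition}

The sizes of the graphs $G_r$ may depend on $r$. We add these graphs one at a time, carrying along the following structure.

\begin{definition}
A \emph{scaffold} on $G$ consists of the following data.
\begin{enumerate}
\item[(S1)] A base $\Theta$ whose elements are $\hat0$ and the edges of $G$.
\item[(S2)] For each $i\in\Theta$, a pattern $P_i$ with colors in $S(i)$, such that $P_{\hat0}=\{\emptyset\}$ and $P_{i'}\subseteq P_i$ for $i'\leq i$. For each cell $\rho\in P_i$, the edges spanned by $\rho$ form, together with $\hat0$, a chain in $\Theta_{\leq i}$, and $\rho\in P_{\tp\rho}$, where $\tp\rho$ is the maximum of this chain. For an ideal $I$ we put $P(I)=\bigcup_{i\in I}P_i$.
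\item[(S3)] A finite group $\cG$ that acts on $[d]$ and on each $G_r$, compatibly with the coloring, the order on $\Theta$, the palettes and the patterns $P_i$. For each $i\in\Theta$, every permutation of $[d]$ that fixes $S(i)$ pointwise is induced by an element of $\cG$ that fixes $\Theta_{\leq i}$ pointwise.
\item[(S4)] $\cG$-invariant ideals $\Theta^0\subseteq\dots\subseteq\Theta^k=\Theta$ and nonempty ideals $I^j\subseteq\Theta^j$. The heights in $\Theta^j$ are at most $j$, and the palettes in $I^j$ are contained in $[k+j]$. For $j\geq1$, every element of $\Theta^{j-1}$ whose palette is contained in $[k+j]$ belongs to $I^j$. Finally, $P(I^j)$ is a pattern that contains every transversal of size at most $j$ with colors in $[k+j]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:partners}
In a scaffold, let $I$ be an ideal such that $P(I)$ is a pattern, and let $D$ be a complete lift of $I$. Then $\{x\in D:\sigma\in P_{f(x)}\}$ is contractible for every $\sigma\in P(I)$.
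\end{lemma}
\begin{proof}
The set $I_\sigma=\{i\in I:\sigma\in P_i\}$ is closed upward in $I$. By completeness and the fiber lemma, the poset in question is homotopy equivalent to $I_\sigma$. Now consider the map $\tp$ from the cells of $P(I)$ containing $\sigma$ to $I_\sigma$. By (S2), the preimage of $(I_\sigma)_{\leq i}$ is the poset of cells of $P_i$ containing $\sigma$. By Lemma \ref{lm:loci} these preimages and the domain are contractible. Hence so is $I_\sigma$.
\end{proof}

The next construction produces a graph $G_N$ in which the edges at each vertex form a prescribed lift. The group guarantees that the half-edges can be paired up. The counting is in the spirit of Leighton's theorem on common covers \cite{L}, and the completion of an immersion to a covering is borrowed from Stallings \cite{Sta}.

\begin{construction}\label{con:step}
Suppose that we have a scaffold on $G_1\sqcup\dots\sqcup G_{N-1}$.

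\smallskip
\textbf{Step 1: half-edges.} Starting from $\cD^0=\emptyset$, we build sets $\cD^j=\bigsqcup_{c\in[d]}\cD^j_c$ for $j=1,\dots,k$. Here $\cD^j_c$ is a lift of $\Theta^{j-1}$ that extends $\cD^{j-1}_c$, has heights at most $j$, and has palettes avoiding $c$. The group $\cG$ acts on $\cD^j$, so that $g$ maps $\cD^j_c$ isomorphically onto $\cD^j_{g(c)}$ and commutes with $S$, $\kappa$ and $f$. For an element $x$ assigned to the color $c$, let $\cG_x$ be the pointwise stabilizer of $S(x)\cup\{c\}$ and of $\Theta_{\leq f(x)}$. Note that $\cG_x\subseteq\cG_y$ for $y<x$. We maintain the property
\begin{equation}\label{eq:stab}
\cG_x\text{ fixes }x.
\end{equation}

Given $\cD^{j-1}$, put $c=k+j$. By (S4), the elements of $\cD^{j-1}_c$ whose palettes are contained in $[c-1]$ form a lift of $I^{j-1}$. Since $c-1\geq2j-1$, Lemma \ref{lm:lift} extends it to a complete lift $D^j$ of $I^{j-1}$ with heights at most $j$ and palettes contained in $[c-1]$. We assign $D^j$ to the color $c$.

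For each new element $x\in D^j$ and each coset $g\cG_x$, adjoin to $\cD^{j-1}_{g(c)}$ an element $gx$ with palette $gS(x)$, color $g\kappa(x)$ and image $gf(x)$, lying above exactly the elements $gy$ with $y<x$. This is well defined by (\ref{eq:stab}) and the inclusions $\cG_x\subseteq\cG_y$. The result is $\cD^j$. It satisfies (\ref{eq:stab}) because $\cG_{gx}=g\cG_xg^{-1}$, and $\cD^j_c$ contains $D^j$ as an ideal. We write $\cD=\cD^k$.

\smallskip
\textbf{Step 2: a multigraph on the colors.} Let $x\in\cD_c$ and $c'=\kappa(x)$. Neither $c$ nor $c'$ lies in $S(f(x))$. So by (S3) some $\mu\in\cG$ induces the transposition $(c\ c')$ and fixes $\Theta_{\leq f(x)}$ pointwise. Put $\bar x=\mu x\in\cD_{c'}$. By (\ref{eq:stab}), $\bar x$ does not depend on the choice of $\mu$, and $x\mapsto\bar x$ is a $\cG$-equivariant involution. It preserves each $\cD^j$, and
\begin{equation}\label{eq:bar}
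f(\bar x)=f(x),\qquad S(\bar x)\cup\{c'\}=S(x)\cup\{c\}.
\end{equation}
Let $B$ be the multigraph on $[d]$ whose half-edges at $c$ are the elements of $\cD_c$ and whose edges are the pairs $\{x,\bar x\}$. It has no loops, and $\cG$ acts on it. It is connected, since $D^1\neq\emptyset$ and $\cG$ induces every permutation of $[d]$.

\smallskip
\textbf{Step 3: the graph $G_N$.} Fix $j\in[k]$, and let $\cH\subseteq\cG$ be the stabilizer of the set $[k+j]$. For $x\in\cD$ put $\cH_x=\{g\in\cH:x\in gD^j\}$. If $\cH_x\neq\emptyset$, then the element $\mu$ of Step 2 lies in $\cH$, and $\mu\cH_x=\cH_{\bar x}$. Hence $|\cH_x|=|\cH_{\bar x}|$ for all $x$.

Define a multigraph $H^j$ over $B$ with vertex set $\cH$, where $g$ lies over $g(k+j)$, by placing a perfect matching between $\cH_x$ and $\cH_{\bar x}$ over each edge $\{x,\bar x\}$. The half-edges at $g$ then correspond bijectively to $gD^j$. There are equally many vertices over each color in $[k+j]$. Add the same number of vertices over each remaining color, and extend each matching to a perfect matching between the two fibers. This gives a finite covering $\widehat H^j\to B$ that contains $H^j$.

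Let $G_N\to B$ be the covering that corresponds to the intersection of all subgroups of $\pi_1(B)$ of index at most $b$. This subgroup has finite index and is characteristic. Hence the covering is finite and regular, and every automorphism of $B$ lifts to it. Free groups are residually finite, so for large $b$ the graph $G_N$ has girth greater than $2k+2$. For large $b$ it is also bipartite and admits a map over $B$ to each $\widehat H^j$. Fix such $b$ and such maps, and color $G_N$ by its projection to $B$. All colors occur equally often.

We identify the edges at a vertex $v$ of $G_N$ with the elements of $\cD_{\kappa(v)}$, and call the resulting order the \emph{local order} at $v$. The edge $x$ leads from $v$ to a vertex of color $\kappa(x)$. Call an edge \emph{$j$-selected} if it maps into $H^j$. If $\kappa(v)>k+j$, then no edge at $v$ is $j$-selected. If $\kappa(v)\leq k+j$, then
\begin{equation}\label{eq:selected}
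\begin{gathered}
\text{the $j$-selected edges at $v$ form $gD^j$,}\\
\text{for some $g$ with $g[k+j]=[k+j]$ and $g(k+j)=\kappa(v)$.}
\end{gathered}
\end{equation}

\smallskip
\textbf{Step 4: the new base.} If an edge $e$ of $G_N$ corresponds to $x$ at its endpoint $v$, put $f(e)=f(x)$ and $S(e)=S(x)\cup\{\kappa(v)\}$. By (\ref{eq:bar}) the choice of endpoint is irrelevant. Order the edges of $G_N$ by the transitive closure of the local orders, and for $i\in\Theta$ declare $i<e$ if $i\leq f(e)$. Along the local orders, $f$ weakly increases and palettes strictly increase. So we obtain a base $\widetilde\Theta=\Theta\cup E(G_N)$.

A \emph{local chain} is a nonempty chain $\gamma$ in one of the local orders. Its vertex set $V(\gamma)$ is a star. By the definition of a palette poset and by (L1), this star is colorful and uses no color from $S(f(\min\gamma))$. For an edge $e$ of $G_N$ we put
\[P_e=\bigcup_{\gamma:\ \max\gamma\leq e}P_{f(\min\gamma)}*\overline{V(\gamma)},\]
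where the union is over local chains. The facets of $P_e$ are cells, and its colors lie in $S(e)$.
\end{construction}

\begin{lemma}\label{lm:criterion}
Let $J$ be an ideal of $\widetilde\Theta$ such that $P(J\cap\Theta)$ is a pattern. Suppose that for each vertex $v$ of $G_N$, the set $J_v$ of edges of $J$ at $v$ is either empty or a complete lift of an ideal $I_v\subseteq\Theta$ for which $P(I_v)$ is a pattern. Then $P(J)$ is a pattern.
\end{lemma}
\begin{proof}
The complex $P(J)$ is the union of $P(J\cap\Theta)$ and the complexes $P_{f(\min\gamma)}*\overline{V(\gamma)}$, over all local chains $\gamma\subseteq J$. Write a face as $\sigma\cup\eta$, where $\eta$ is its part in $G_N$. Let $L_\eta$ be the subcomplex of $\lk_{P(J)}\eta$ induced on the old vertices.

If $\eta=\emptyset$, then $L_\eta=P(J\cap\Theta)$. If $\eta=\{v\}$, then $L_\eta=\bigcup_{e\in J_v}P_{f(e)}$, which equals $P(I_v)$ by completeness. If $|\eta|\geq2$, then there is a smallest star containing $\eta$, since $G_N$ has no $4$-cycle. Its edges form a local chain $\gamma_\eta$ contained in every local chain $\gamma$ with $\eta\subseteq V(\gamma)$, and so $L_\eta=P_{f(\min\gamma_\eta)}$. In all cases $L_\eta$ is a pattern. This verifies the pattern condition for $r<N$.

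For $r=N$, let $\eta=\{v\}$. The link of $\sigma\cup\{v\}$, restricted to the opposite side of $G_N$, is the order complex of $\{e\in J_v:\sigma\in P_{f(e)}\}$ in the local order. It is contractible by Lemma \ref{lm:partners}.
\end{proof}

\begin{lemma}\label{lm:scaffold}
Construction \ref{con:step} yields a scaffold on $G_1\sqcup\dots\sqcup G_N$.
\end{lemma}
\begin{proof}
We checked (S1) in Step 4.

(S2). Let $e'\leq e$ be edges of $G_N$. In a shortest sequence of local comparisons descending from $e$ to $e'$, consecutive comparisons take place at different vertices. Since heights decrease, the sequence is a path that starts with $e$ and has at most $k$ edges. By the girth condition, all such paths from $e$ lie in one tree. For a vertex $v$ of this tree, let $e_v$ be the edge at $v$ closest to $e$. The path to any other edge $e'\leq e$ at $v$ has $e_v$ just before $e'$. Hence the edges $e'\leq e$ at $v$, if there are any, form the principal ideal of $e_v$ in the local order. This ideal has a maximum, so it is a complete lift of $\Theta_{\leq f(e_v)}$. Lemma \ref{lm:criterion}, applied to $\widetilde\Theta_{\leq e}$, shows that $P_e$ is a pattern.

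The complexes $P_i$ clearly increase with $i$. A cell of $P_e$ either lies in $P_{f(e)}$, or has the form $\rho\cup V(\gamma)$ with $\max\gamma\leq e$ and $\rho$ a cell of $P_{f(\min\gamma)}$. In the second case its edges form a chain with maximum $\max\gamma$, and it belongs to $P_{\max\gamma}$.

(S3). The new group consists of the pairs formed by an element $g\in\cG$ and a lift to $G_N$ of its action on $B$. It preserves all the structure. For $i\in\Theta$ the stabilizer condition is inherited. Let $e$ be an edge of $G_N$, and consider a permutation that fixes $S(e)$ pointwise. Choose $g\in\cG$ that induces it and fixes $\Theta_{\leq f(e)}$ pointwise. By (\ref{eq:stab}), $g$ fixes both half-edges in $B$ under every new edge $e'\leq e$. As the covering is regular, some lift of $g$ fixes an endpoint of $e$. The new edges $e'\leq e$ form a connected graph, so this lift fixes all of them.

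(S4). Let $\widetilde\Theta^j$ consist of $\Theta^j$ and the edges with half-edges in $\cD^j$. This is an invariant ideal with heights at most $j$. Put $\widetilde I^0=I^0$. For $j\geq1$, let $\widetilde I^j$ consist of $I^j$ and the $j$-selected edges. Its palettes are contained in $[k+j]$.

Let $v$ and $g$ be as in (\ref{eq:selected}). Then $gD^j$ is an ideal in the local order and a complete lift of $gI^{j-1}$. Also $gI^{j-1}\subseteq I^j$ by (S4) for the old scaffold. Hence $\widetilde I^j$ is an ideal, and $P(\widetilde I^j)$ is a pattern by Lemma \ref{lm:criterion}.

If an edge of $\widetilde\Theta^{j-1}$ at $v$, with half-edge $x$, has its palette in $[k+j]$, then $g^{-1}x\in\cD^{j-1}_{k+j}$ has its palette in $[k+j-1]$. So $g^{-1}x\in D^j$, and the edge is $j$-selected.

Finally, the link of $v$ in $P(\widetilde I^j)$ contains $gP(I^{j-1})$. Therefore it contains every old transversal of size at most $j-1$ with colors in $[k+j]\setminus\{\kappa(v)\}$. The required transversals that avoid $G_N$ already lie in $P(I^j)$.
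\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pattern}]
For $N=0$ there is a scaffold with $\Theta=\{\hat0\}$ and $\cG$ the symmetric group on $[d]$. Apply Lemma \ref{lm:scaffold} $N$ times and take $P(I^k)$. The edges of a cell form a chain with heights in $[k]$, so its rank is at most $k$.
\end{proof}

\section{Balanced spheres containing a given pattern}

A pattern may have dimension $2k-1$, so we cannot embed it in $\Sp^{2k-1}$ by general position. However, its poset of cells has dimension at most $k$. We embed this poset in $\R^{2k}$ and thicken it. For regular neighborhoods and general position we refer to \cite[Chapters 3 and 5]{RS}.

\begin{proposition}\label{prop:embed}
Let $d=2k$, and let $K$ be a pattern whose cells have rank at most $k$. Then $K$, with its coloring, is an induced subcomplex of a balanced hereditary $(d-1)$-sphere $\Sigma$ with the following property, where the vertices outside $K$ are called \emph{auxiliary}.
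\begin{enumerate}
\item[$(*)$] If $\beta$ is a nonempty face consisting of auxiliary vertices, then $(\lk_\Sigma\beta)[V(K)]$ is a full simplex $\overline{\sigma(\beta)}$, possibly with $\sigma(\beta)=\emptyset$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1: embedding the poset of cells.} Let $Z=Z_\emptyset$ be the order complex of the poset of all cells of $K$. Choose distinct numbers $\lambda_v\in(0,1)$ for $v\in V(K)$, and put $\ell_v(x)=x_{\kappa(v)}-\lambda_v$ for $x\in\R^d$. For a cell $\rho$, the flat $A_\rho=\{x:\ell_v(x)=0\text{ for all }v\in\rho\}$ has dimension $d-|\rho|\geq2(k-\rk\rho)$.

List the cells by weakly decreasing rank. In this order, choose points $p(\rho)\in A_\rho$ whose unconstrained coordinates all exceed $1$, and which avoid every affine span of earlier points that does not contain $A_\rho$. Note that $p(\rho')\in A_\rho$ only if $\rho\subseteq\rho'$.

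We claim that $p$ is affinely independent on the union of any two chains. List this union as $\rho_0,\rho_1,\dots$ in the chosen order. Each rank occurs at most twice, so $2(k-\rk\rho_q)\geq q-1$. Suppose that $p(\rho_q)$ lies in the affine span of its $q$ predecessors. This span has dimension at most $q-1$ and contains $A_{\rho_q}$, so it equals $A_{\rho_q}$. Then $\rho_q\subsetneq\rho_{q-1}$, and so $\dim A_{\rho_q}\geq2(k-\rk\rho_{q-1})+2\geq q$, a contradiction. Thus $p$ extends linearly to an embedding $Z\subset\R^d$.

\smallskip
\textbf{Step 2: thickening.} A cell comparable to a cell containing $v$ either contains $v$ or has no vertex of color $\kappa(v)$. Hence on a neighborhood of $Z_v$ in $Z$ we have $\ell_v\geq0$, with equality exactly on $Z_v$. Let $O_v$ be the open $\delta$-neighborhood of $Z_v$ in $\R^d$ in the maximum norm, with $\delta$ so small that this holds on $Z\cap\operatorname{cl}O_v$. Let $\Omega$ be a large cube around $Z$ with all the sets $O_v\cap\{\ell_v<0\}$ removed. Put
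\[\Omega_v=\Omega\cap\operatorname{cl}O_v\cap\{\ell_v=0\},\qquad \Omega_\sigma=\Omega\cap\bigcap_{v\in\sigma}\Omega_v.\]
Then $Z\cap\Omega_\sigma=Z_\sigma$ for $\sigma\in K$, and $Z\cap\Omega_\sigma=\emptyset$ otherwise.

Near a point $z\in Z$, the polyhedron $\Omega$ is defined by the inequalities $\ell_v\geq0$ for those $v$ with $z\in Z_v$. These vertices have distinct colors, and the other $\Omega_v$ stay away from $z$. So near $Z$, each $\Omega_\sigma$ is a PL manifold of dimension $d-|\sigma|$ with boundary $\bigcup_{v\notin\sigma}\Omega_{\sigma\cup\{v\}}$.

Triangulate $\Omega$ so that all $\Omega_v$ are subcomplexes and $Z$ is an induced subcomplex. Let $\psi:\Omega\to[0,1]$ be the simplicial map with $\psi^{-1}(0)=Z$. For a small $\epsilon>0$ put
\[X_\sigma=\Omega_\sigma\cap\psi^{-1}[0,\epsilon],\qquad Y_\sigma=\Omega_\sigma\cap\psi^{-1}(\epsilon).\]
These sets are empty for $\sigma\notin K$. For $\sigma\in K$, the set $X_\sigma$ is a regular neighborhood of $Z_\sigma$ in $\Omega_\sigma$. It is a PL manifold of dimension $d-|\sigma|$ that collapses to $Z_\sigma$, so it is contractible by Lemma \ref{lm:loci}. Its frontier $Y_\sigma$ is empty or a PL manifold of dimension $d-|\sigma|-1$, and
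\[\partial X_\sigma=Y_\sigma\cup\bigcup_{v\notin\sigma}X_{\sigma\cup\{v\}},\qquad\partial Y_\sigma=\bigcup_{v\notin\sigma}Y_{\sigma\cup\{v\}}.\]

We claim that $\partial X_\sigma\simeq\Sp^{d-1-|\sigma|}$. Let $s=\dim Z_\sigma$. If $\sigma$ is a cell or $s\leq1$, then $Z_\sigma$ is a cone or a tree, so $X_\sigma$ is a ball. Otherwise take a chain $\rho_0\subsetneq\dots\subsetneq\rho_s$ in $Z_\sigma$. We have $|\sigma|<|\rho_0|\leq2(k-s)$, and so $\dim X_\sigma\geq2s+1\geq s+3$. After attaching an exterior collar to $X_\sigma$, the complement of $Z_\sigma$ is homotopy equivalent to the boundary, and it is simply connected by general position. By Lefschetz duality $\partial X_\sigma$ has the homology of a sphere. The claim follows from the theorems of Hurewicz and Whitehead.

\smallskip
\textbf{Step 3: the sphere.} Triangulate $X_\emptyset$ so that all $X_\sigma$ and $Y_\sigma$ are subcomplexes, reading an empty polyhedron as the complex $\{\emptyset\}$. Define
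\[\Sigma=\bigcup_{\sigma\in K}\overline\sigma*Y_\sigma.\]
Its faces have at most $d$ vertices, it contains $K$ as an induced subcomplex, and $(*)$ holds with $\sigma(\beta)=\{v:\beta\in Y_v\}$. We now compute its links.

For $\sigma\in K$, consider the complex
\[\partial X_\sigma\cup\bigcup_{\emptyset\neq\tau\in\lk_K\sigma}\overline\tau*X_{\sigma\cup\tau}.\]
We may discard the faces $\tau$, since at its turn $\tau$ has the contractible link $X_{\sigma\cup\tau}$. This leaves $\partial X_\sigma$. Alternatively, we may discard the faces $\beta$ of $\partial X_\sigma$ that are not in $Y_\sigma$, since at its turn $\beta$ has as its link the simplex on the nonempty set $\{v\notin\sigma:\beta\in X_v\}$. This leaves $\lk_\Sigma\sigma$. Hence $\lk_\Sigma\sigma\simeq\Sp^{d-1-|\sigma|}$.

Next let $\sigma\cup\beta$ be a face with $\emptyset\neq\beta\in Y_\sigma$. Put $\alpha=\sigma(\beta)\setminus\sigma$. The link of $\sigma\cup\beta$ is $\bigcup_{\tau\subseteq\alpha}\overline\tau*L_\tau$, where $L_\tau$ is the link of $\beta$ in $Y_{\sigma\cup\tau}$. By the formula for $\partial Y_{\sigma\cup\tau}$, the complex $L_\tau$ is a ball for $\tau\neq\alpha$, while $L_\alpha$ is a sphere of dimension $d-1-|\sigma|-|\alpha|-|\beta|$. If $\alpha=\emptyset$, we are done. Otherwise the union over $\tau\neq\alpha$ is contractible, as we see by discarding the nonempty faces $\tau$. The quotient by this union is $(\overline\alpha*L_\alpha)/(\partial\overline\alpha*L_\alpha)$, a sphere of dimension $d-1-|\sigma|-|\beta|$. Thus $\Sigma$ is a hereditary $(d-1)$-sphere.

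\smallskip
\textbf{Step 4: coloring.} We use a variant of the argument of Izmestiev, Klee and Novik \cite[Theorem 3.1]{IKN} in which only edges are subdivided. Suppose that we subdivide an edge $\{u,w\}$, with $w$ auxiliary, by a new auxiliary vertex $z$. The complex $K$ remains induced. Every new link is isomorphic to an old link, a subdivision of one, or the suspension of one, so we still have a hereditary sphere. A set is a face of the new complex exactly when it does not contain $\{u,w\}$ and becomes an old face after $z$, if present, is replaced by $u$ and $w$. For a fixed nonempty auxiliary part, the second condition confines the rest of the set to a simplex, and the first at most excludes $u$. So $(*)$ is preserved.

Give all auxiliary vertices color $1$. In round $c=1,\dots,d-1$, subdivide one at a time all edges with both ends of color $c$, and give the new vertices color $c+1$. Each such edge has an auxiliary end. We claim that before round $c$, every facet is either colorful, or contains all the colors $1,\dots,c$ and repeats only $c$. This is clear for $c=1$. Round $c$ leaves the colorful facets alone. In each piece of any other facet, it replaces all but one of the vertices of color $c$ by vertices of color $c+1$. This proves the claim for $c+1$. For $c=d$ the claim says that every facet is colorful.
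\end{proof}

\section{Almost neighborly balanced spheres}

The sphere of Proposition \ref{prop:embed} may consist mostly of auxiliary vertices. We now multiply the other vertices while keeping the auxiliary ones fixed. When $U$ and $W$ below are two adjacent vertices, the operation is an iterated balanced edge subdivision in the sense of Fisk and of Izmestiev and Joswig; see \cite[Section 2]{IKN}.

\begin{construction}\label{con:layers}
Let $U,W$ be disjoint sets of vertices of a complex $\Sigma$, and let $t\geq1$. Take disjoint \emph{layers} $L_1,\dots,L_{2t}$, where the odd layers are copies of $U$ and the even layers are copies of $W$. A \emph{copy} of a face $\sigma\in\Sigma$ keeps the vertices outside $U\cup W$ and places the others as follows:
\begin{itemize}
\item in any two consecutive layers, if $\sigma$ meets both $U$ and $W$;
\item in $L_1$ if $\sigma$ misses $W$, and in $L_{2t}$ if $\sigma$ misses $U$.
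\end{itemize}
Let $\Sigma^{(t)}$ be the complex generated by all copies of faces, and let $\pi:\Sigma^{(t)}\to\Sigma$ be the projection. If $\tau\subseteq\sigma$, then every copy of $\tau$ extends to a copy of $\sigma$. A proper coloring of $\Sigma$ pulls back to a proper coloring of $\Sigma^{(t)}$.
\end{construction}

We call the pair $(U,W)$ \emph{admissible} if, whenever a face meets exactly one of the two sets, the subcomplex of its link induced on the other set is contractible or has no vertices.

\begin{lemma}\label{lm:layers}
If $(U,W)$ is admissible, then $\Sigma^{(t)}\simeq\Sigma$. If in addition $\Sigma$ is a hereditary sphere, then so is $\Sigma^{(t)}$.
\end{lemma}
\begin{proof}
Let $Q$ be the subcomplex generated by the faces that meet both $U$ and $W$. We may assume that there are such faces, since otherwise $\Sigma^{(t)}\cong\Sigma$. In $Q$ we may discard the faces $\sigma$ that meet $W$ but not $U$, since at its turn $\sigma$ has the contractible link $(\lk_\Sigma\sigma)[U]$. So $Q\setminus W$ is a deformation retract of $Q$. By symmetry, so is $Q\setminus U$.

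Put $E=(\Sigma\setminus U)\cup(\Sigma\setminus W)$. Then $\Sigma=E\cup Q$ and $\Sigma^{(t)}=E\cup Q_1\cup\dots\cup Q_{2t-1}$, where $Q_s$ is the copy of $Q$ that uses $L_s$ and $L_{s+1}$. For $s\geq2$, the complex $Q_s$ meets $Q_1\cup\dots\cup Q_{s-1}$ in its deformation retract $Q_s\setminus L_{s+1}$. Hence $\bigcup_sQ_s$ deformation retracts to $Q_1$, and $\pi:\bigcup_sQ_s\to Q$ is a homotopy equivalence. Moreover, $\pi$ is the identity on $E$ and maps $E\cap\bigcup_sQ_s$ isomorphically onto $E\cap Q$. By the gluing lemma for homotopy equivalences, $\pi$ is a homotopy equivalence.

Now let $\Sigma$ be a hereditary sphere. Let $\sigma\in\Sigma^{(t)}$ and $\Lambda=\lk_\Sigma\pi(\sigma)$. We show that the link of $\sigma$ is homotopy equivalent to $\Lambda$.

\textbf{Case 1:} $\sigma$ meets no layer. Its link is $\Lambda^{(t)}$, and admissibility passes to $\Lambda$. So the first part applies.

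\textbf{Case 2:} $\sigma$ meets two layers, or only $L_1$, or only $L_{2t}$. Then $\pi$ maps its link isomorphically onto $\Lambda$.

\textbf{Case 3:} $\sigma$ meets only $L_s$, where $1<s<2t$. Say $L_s$ is a copy of $U$. Let $R$ be the subcomplex of $\Lambda$ generated by the faces that meet $W$. The link of $\sigma$ consists of two copies of $R$, coming from $Q_{s-1}$ and $Q_s$, glued along $R\setminus W$. By admissibility, $\Lambda[W]$ is contractible, and we may discard from $R$ all nonempty faces that miss $W$. This leaves $\Lambda[W]$, so $R$ is contractible. By Alexander duality in the sphere $\Lambda$, the complex $\Lambda\setminus W$ is acyclic. The Mayer--Vietoris sequences of $\Lambda=R\cup(\Lambda\setminus W)$ and of the link of $\sigma$ now give
\[\widetilde H_i(\Lambda)\cong\widetilde H_{i-1}(R\setminus W)\cong\widetilde H_i(\lk_{\Sigma^{(t)}}\sigma)\qquad\text{for all }i.\]
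If $\dim\Lambda\leq1$, then the link has dimension at most one, and this homology determines its homotopy type. If $\dim\Lambda\geq2$, then $R\setminus W$ is connected, so the link is simply connected by van Kampen's theorem. Having the homology of the sphere $\Lambda$, it is homotopy equivalent to $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $d=2k$, and fix $N\geq k$. Take the pattern $K$ of Proposition \ref{prop:pattern} and the sphere $\Sigma$ of Proposition \ref{prop:embed}. For $r=1,\dots,N$ in turn, apply Construction \ref{con:layers} to $(U_r,W_r)$ with some $t_r\geq1$. Call the resulting complexes $\Sigma_1,\dots,\Sigma_N$, and put $\Sigma_0=\Sigma$. Each $\Sigma_r$ is generated by the copies of faces of $\Sigma$, where layers are chosen independently for $G_1,\dots,G_r$. We write $\pi$ for the projection to $\Sigma$.

We check that $(U_r,W_r)$ is admissible in $\Sigma_{r-1}$. It is admissible in $\Sigma$: for faces of $K$ this is the pattern condition, and for the other faces it follows from $(*)$. So it is enough to show that for $\sigma\in\Sigma_{r-1}$ and $\tau\subseteq V(G_r)$,
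\[\sigma\cup\tau\in\Sigma_{r-1}\quad\Longleftrightarrow\quad\pi(\sigma)\cup\tau\in\Sigma.\]
The forward implication is clear. For the converse, let $\beta$ be the auxiliary part of $\sigma$. If $\beta=\emptyset$, then $\pi(\sigma)\cup\tau$ lies in a cell of $K$. A cell meets both sides of every graph that it meets, so one of its copies contains $\sigma\cup\tau$. If $\beta\neq\emptyset$, then $\sigma$ lies in a copy of some face with auxiliary part $\beta$. By $(*)$, both this face and $\tau$ are contained in the face $\beta\cup\sigma(\beta)$. So again a copy of that face contains $\sigma\cup\tau$.

By Lemma \ref{lm:layers}, $\Sigma_N$ is a balanced hereditary $(d-1)$-sphere. Every transversal of size $k$ lies in a cell of $K$. Hence every choice of copies of its $k$ vertices is a face of $\Sigma_N$.

Let $a$ be the number of auxiliary vertices, and let $n_r$ be the number of vertices of each color in $G_r$. These numbers depend only on $k$ and $N$. For large $m$, let $q$ be the largest multiple of $n_1\cdots n_N$ with $Nq+a\leq m$, and take $t_r=q/n_r$. Then each $G_r$ contributes $q$ vertices of each color, $\Sigma_N$ has at most $m$ vertices of each color, and $Nq=m-O(1)$. Therefore
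\[f_{k-1}(\Sigma_N)\geq\binom dkN(N-1)\cdots(N-k+1)\,q^k=(1-o(1))\binom dkm^k\prod_{i=1}^{k-1}\Big(1-\frac iN\Big).\]
Letting $N$ tend to infinity sufficiently slowly with $m$ gives the required hereditary spheres for even $d$.

Now let $d=2k+1$. Take the hereditary spheres just constructed for $d+1=2(k+1)$ colors, and pad each color set to size $m$ with elements that lie in no face. Only $o(m^{k+1})$ colorful $(k+1)$-sets are nonfaces. So some element of color $d+1$ lies in only $o(m^k)$ of them. For large $m$ it is a vertex, and its link is a balanced hereditary $(d-1)$-sphere with $(1-o(1))\binom dkm^k$ faces of size $k$.

In both cases Lemma \ref{lm:hereditary} shows that the complex and all its links are spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ubt}]
The upper bounds follow from Lemma \ref{lm:upper}. For the lower bounds, fix a balanced triangulation $T$ of $M$, for instance a barycentric subdivision, and put $m=\lfloor(n-f_0(T))/d\rfloor$. Remove one facet from $T$ and one from $\Delta_m$, and identify their boundaries according to the colors. By Lemma \ref{lm:hereditary} this replaces a facet of $T$ by a ball. So we obtain a balanced triangulation of $M$ with at most $n$ vertices.

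Almost all colorful $k$-sets of $\Delta_m$ are faces, and its color sets have size $(1-o(1))m$. Hence almost all colorful $j$-sets are faces for each $j\leq k$. This gives the lower bound for $j\leq k$, and Lemma \ref{lm:upper} gives it for $j\geq k$.
\end{proof}

\begin{remark}
The graphs $G_r$ grow very quickly with $r$, so the proof gives no useful rate for the error term. We have not shown that the spheres $\Delta_m$ are PL, shellable or polytopal.
\end{remark}

\begin{question}
Is there, for every $k\geq3$, a balanced $k$-neighborly $(2k-1)$-sphere other than the boundary of the cross-polytope? What is the asymptotic maximum number of facets of a balanced $d$-polytope with $n$ vertices?
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{AH} M.~Adamaszek and J.~Hladk\'y, \emph{Upper bound theorem for odd-dimensional flag triangulations of manifolds}, Mathematika 62 (2016).
\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995.
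\bibitem{BW} A.~Bj\"orner and M.~Wachs, \emph{Shellable nonpure complexes and posets I}, Trans. Amer. Math. Soc. 348 (1996).
\bibitem{Br} M.~Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. 66 (1960); \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. 75 (1962).
\bibitem{Fr} M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).
\bibitem{IKN} I.~Izmestiev, S.~Klee and I.~Novik, \emph{Simplicial moves on balanced complexes}, Adv. Math. 320 (2017).
\bibitem{J} W.~Jockusch, \emph{An infinite family of nearly neighborly centrally symmetric 3-spheres}, J. Combin. Theory Ser. A 72 (1995).
\bibitem{KN} S.~Klee and I.~Novik, \emph{Lower bound theorems and a generalized lower bound conjecture for balanced simplicial complexes}, Mathematika 62 (2016).
\bibitem{Kl} V.~Klee, \emph{A combinatorial analogue of Poincar\'e's duality theorem}, Canad. J. Math. 16 (1964).
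\bibitem{L} F.~T.~Leighton, \emph{Finite common coverings of graphs}, J. Combin. Theory Ser. B 33 (1982).
\bibitem{M} P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika 17 (1970).
\bibitem{MT} J.~Morgan and G.~Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Amer. Math. Soc., 2007 (an account of G.~Perelman's proof).
\bibitem{Ne} M.~H.~A.~Newman, \emph{The engulfing theorem for topological manifolds}, Ann. of Math. 84 (1966).
\bibitem{NZ} I.~Novik and H.~Zheng, \emph{Highly neighborly centrally symmetric spheres}, Adv. Math. 370 (2020).
\bibitem{Pf} J.~Pfeifle, \emph{Positive Pl\"ucker tree certificates for non-realizability}, Exp. Math. 33 (2024).
\bibitem{RS} C.~Rourke and B.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.
\bibitem{Sta} J.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).
\bibitem{St} R.~Stanley, \emph{The upper bound conjecture and Cohen--Macaulay rings}, Stud. Appl. Math. 54 (1975).
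\bibitem{St2} R.~Stanley, \emph{Balanced Cohen--Macaulay complexes}, Trans. Amer. Math. Soc. 249 (1979).
\bibitem{T} N.~T.~T.~Tam, \emph{The existence of balanced neighborly polynomials}, arXiv:2205.00963.
\bibitem{Z} H.~Zheng, \emph{Ear decomposition and balanced neighborly simplicial manifolds}, Electron. J. Combin. 27 (2020), P1.10.
\end{thebibliography}

\end{document}
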